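# Constant-Factor Approximation of Age-Optimal Patrolling on General Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a mobile agent that patrols a graph with travel times. Each site incurs a penalty that grows with its age, the time since its last visit. The objective is to minimize the sum or the maximum of the time-average penalties. For linear penalties, the best previous approximation factors on general graphs were of the order of a mixing time for the sum and $O(\log n)$ for the maximum. We obtain a deterministic index policy with factor $17+\epsilon$ under both objectives on every undirected graph, and with a constant factor on every directed graph. We then show that a constant factor is attainable for arbitrary site-dependent penalties of polynomial growth, which need not be convex or unbounded. The factor must grow exponentially with the degree of growth unless P = NP. As consequences, we obtain constant-factor policies for patrolling against attacks of random duration and for tracking two-state Markov sources with travel times.

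**Index Terms:** Age of information, patrolling, persistent monitoring, restless bandit, index policy, orienteering.

## I. Introduction

### A. Restless Bandits with Travel Times

In a restless bandit, a player divides its attention among arms whose states evolve whether or not they are attended. Whittle [1] relaxed the constraint that couples the arms to one that holds on average. A price on attention then separates the problem into single-arm problems.

This separation relies on the player being able to switch freely. If the arms are sites in a graph and the player has to travel, the time spent reaching one arm depends on which others lie on the way. Moreover, good visit frequencies no longer suffice. A route may visit a site often but in bursts, and one long trip can leave all other sites unattended.

### B. Persistent Monitoring by a Mobile Agent

We study the case where the state of an arm is its age. It describes a vehicle collecting updates from ground terminals [2], a guard looking for ongoing attacks [3], [4], and a sensor revisiting targets whose states change at random. The agent must trade frequent visits to important sites against occasional trips to remote ones. Finding an optimal trajectory is NP-hard [2]. The question is whether a polynomial-time algorithm can guarantee a constant fraction of the optimal performance on all graphs and for all weights.

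### C. Main Results

We answer this question affirmatively. Let $\alpha$ be the approximation factor available for the orienteering problem. One can take $\alpha=2+\epsilon$ on undirected graphs and $\alpha=O(1)$ on directed graphs.

For linear penalties, we show that every periodic walk is matched, within a factor of $9$ at every site simultaneously, by a policy that keeps returning to a single root. Such a policy is described by the rates at which it runs tours from the root. We compute suitable rates and convert them into a deterministic index policy with approximation factor $(1+\epsilon)(8\alpha+1)$ (Theorem 1).

For penalties that grow at most like $t^p$, the same tours may be far too long. We cut them by a covering argument that charges each long tour to a comparably long absence from every site it would harm. This gives the factor $(O(\alpha p))^p$ (Theorem 2). A factor $c^p$ is NP-hard to attain for some absolute constant $c>1$ (Theorem 3). For each fixed $p$, the approximability is thus determined up to a constant.

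### D. Related Work

The closest work is that of Tripathi, Talak, and Modiano [2] and of Kempe and Klein [3]. In [2], the weighted sum of average ages is minimized on a graph with unit travel times. A Markovian trajectory is shown to be within a factor $8\mathcal H$ of optimal, where $\mathcal H$ is its mixing time, and a factor of $2$ is obtained in a symmetric setting. The mixing time is at least of the order of the diameter. In [3], an $O(\log n)$-approximation is given for the largest weighted average age in a metric space, called there the quadratic objective. Theorem 1 replaces both general bounds by a constant.

Lin, Atkinson, Chung, and Glazebrook [4] developed exact linear programs and index heuristics for patrolling against attacks of random duration. Their heuristics are proved optimal in special cases. Le Ny, Dahleh, and Feron [5] used restless bandit indices to route vehicles among two-state targets. A separate line of work minimizes the largest weighted *peak* age [6], [7], an objective that we do not address.

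Several of our tools are known. Random scheduling at optimized rates and its greedy derandomization appear in periodic scheduling without travel [8]. Our debt variables follow Blackwell [9] and the age debts of Tripathi and Modiano [10]. Solving a linear program with an approximate separation oracle is standard [11], [12], and orienteering was used as such an oracle for minimum latency in [13]. Our main contribution is the reduction of arbitrary trajectories to rooted tour measures in Lemmas 3 and 5.

### E. Organization

Sec. II states the problem. Sec. III introduces tour measures and solves a relaxed problem over them. Sec. IV treats linear penalties, and Sec. V treats penalties of polynomial growth. Sec. VI gives two applications, and Sec. VII concludes.

## II. Problem Statement

### A. Model and Objectives

Let $G=(V,E)$ be a strongly connected directed graph on $n\ge2$ sites, with positive integer edge lengths given in binary. Self-loops are allowed and can model waiting. We call $G$ undirected if the shortest-path distance $d$ is symmetric. Let $\Lambda$ be the length of a fixed closed walk that visits all sites in some order along shortest paths.

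The agent follows an infinite walk at unit speed and visits a site on each arrival there. The *age* $a_v(t)$ is the time since the last visit to $v$, with $a_v(0)=0$. Site $v$ has a nondecreasing penalty $f_v\ge0$ that can be evaluated at rational points in polynomial time.

**Definition 1.** The penalties have *order* $p$, a positive integer, if $f_v(ct)\le c^pf_v(t)$ for all $v$, $c\ge1$, and $t>0$. They are *linear* if $f_v(t)=w_vt$.

Nonnegative concave penalties have order $1$. A penalty $f$ of order $p$ is continuous on $(0,\infty)$ and satisfies
$$\int_0^x f(t)\,dt\ \ge\ \frac{xf(x)}{p+1}.\tag{1}$$

Let $C_v(T)=\frac1T\int_0^Tf_v(a_v(t))\,dt$, and let $\Phi$ denote either the sum or the maximum of the coordinates of a vector. The cost of a possibly randomized policy is
$$J=\limsup_{T\to\infty}\Phi\big(\mathbb E[C(T)]\big).$$
Let $J^*$ be its infimum over all policies. Running times below are polynomial for fixed $p$ and $\epsilon$.

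### B. Reduction to Periodic Walks

A *periodic walk* repeats a closed walk of some length $P$ that visits all sites. A *$v$-gap* is an interval between consecutive visits to $v$. Summing over the lengths $\gamma$ of the $v$-gaps in one period, the average age and the average penalty of $v$ are
$$A_v=\frac1{2P}\sum_\gamma\gamma^2,\qquad C_v=\frac1P\sum_\gamma\int_0^\gamma f_v(t)\,dt.$$

**Lemma 1.** For penalties of order $p$, $J^*$ is the infimum of $\Phi(C)$ over periodic walks.

*Proof:* See Appendix A. ∎

## III. Tour Measures and the Relaxed Problem

### A. Tour Measures

Fix a root $r$. A *tour* $k$ is a closed walk from $r$ with length $\ell_k\ge1$. Let $V_k$ be the set of sites other than $r$ that it visits.

**Definition 2.** A *tour measure* assigns rates $\mu_k\ge0$ to finitely many tours so that $\sum_k\mu_k\ell_k=1$. We write
$$y_v=\sum_{k:\,v\in V_k}\mu_k\quad(v\ne r),\qquad q_v=\sum_k\mu_k\ell_kf_v(\ell_k).$$

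Thus $y_v$ is the rate of tours through $v$, and $q_v$ measures the harm that long tours do to $v$. For $\beta\ge1$, define the relaxed problem
$$R(\beta)=\inf_{r,\mu}\ \Phi\Big(\big(f_v(\beta/y_v)+\tfrac12q_v\big)_{v\in V}\Big),\tag{2}$$
where all $y_v$ are required to be positive. Throughout, terms involving $y_v$ are omitted for $v=r$.

### B. Orienteering

Suppose that each site other than $r$ carries a nonnegative prize, which is collected at most once. An *$\alpha$-oracle* takes the prizes and a budget $B$. It returns a possibly empty closed walk from $r$ of length at most $B$ whose prize is at least $1/\alpha$ times the best possible. We use two known results.

- On undirected graphs, Chekuri, Korula, and Pál [14] give a polynomial-time $(2+\epsilon)$-approximation for visiting the most sites on a bounded-length walk between given endpoints. Rounding the prizes and replacing each site by co-located copies gives a $(2+\epsilon)$-oracle.
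- On directed graphs, Zhao and Xiao [15] give a deterministic polynomial-time constant-factor approximation for this problem with nonnegative prizes. Only our statements for directed graphs depend on [15].

### C. Solving the Relaxed Problem

Problem (2) decouples in the manner of [1] once visits are priced. Given a price $\pi_v$ per visit, site $v$ chooses a revisit time $\theta$ to minimize $f_v(\theta)+\pi_v/\theta$. The agent looks for a tour that collects these prices in a short time, which is an orienteering problem.

**Lemma 2.** Given an $\alpha$-oracle and $\epsilon>0$, one can compute in polynomial time a root, a tour measure with all $y_v>0$, and a vector $u$ such that $\Phi(u)\le(1+\epsilon)R(\alpha)$ and
$$u_v\ge 2^{-p-1}f_v(1/y_v)+\tfrac12q_v\quad\text{for all }v.$$
For linear penalties, the factor $2^{-p-1}$ can be replaced by $1$.

*Proof:* See Appendix B. ∎

## IV. Linear Penalties

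In this section $f_v(t)=w_vt$. Hence $q_v=w_vM$, where $M=\sum_k\mu_k\ell_k^2$.

### A. A Lower Bound on the Optimal Cost

Two sites can both have small average ages only if the agent alternates between them often. This allows the site of least average age to serve as a root for all others.

**Lemma 3.** For every periodic walk, there are a root $r$ and a tour measure such that $M\le2A_v$ for all $v$ and $1/y_v\le8A_v$ for all $v\ne r$.

*Proof:* Choose $r$ to minimize $A_r$. Each $r$-gap in one period is a tour, to which we give rate $1/P$. Then $\sum_k\mu_k\ell_k=1$ and $M=2A_r\le 2A_v$.

Fix $v\ne r$, and suppose that $N$ of these $r$-gaps contain a visit to $v$, so that $y_v=N/P$. In the $i$-th such gap, let $s_i$ be the first visit to $v$ and let $e_i$ be the end of the gap. Set $X_i=e_i-s_i$ and $Y_i=s_{i+1}-e_i$, where $s_{N+1}=s_1+P$.

The intervals $(s_i,e_i)$ lie in distinct $r$-gaps, and the intervals $(e_i,s_{i+1})$ lie in distinct $v$-gaps. Therefore
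$$\sum_iX_i^2\le2PA_r,\qquad\sum_iY_i^2\le2PA_v.$$
By the Cauchy–Schwarz inequality,
$$P=\sum_iX_i+\sum_iY_i\le\sqrt{2PN}\,\big(\sqrt{A_r}+\sqrt{A_v}\big).$$
Hence $P/N\le2(\sqrt{A_r}+\sqrt{A_v})^2\le8A_v$. ∎

### B. The Index Policy

Fix a tour measure with all $y_v>0$. Set $h_r=0$, $h_v=1/y_v$ for $v\ne r$, and
$$b_v=h_v+M/2.$$
Suppose that the agent is at the root with ages $a_v$. For weights $\omega_v\ge0$, the *index* of tour $k$ is
$$I_k=\frac1{\ell_k}\sum_{v\in V_k}\omega_vh_va_v-\frac{\ell_k}2\sum_{v\in V}\omega_v.\tag{3}$$
The policy starts at $r$ and repeatedly runs a tour of largest index among those with $\mu_k>0$. At the start $t_i$ of the $i$-th tour, define the *debt* of site $v$ as
$$Q_v=\int_0^{t_i}a_v(t)\,dt+h_va_v(t_i)-b_vt_i.$$

**Lemma 4.** The index policy has the following properties.

1. With the fixed weights $\omega_v=w_v$, its long-run weighted sum of average ages is at most $\sum_vw_vb_v$.
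2. With the weights $\omega_v=Q_v^+=\max\{Q_v,0\}$, the long-run average age of every site $v$ is at most $b_v$.

*Proof:* Running tour $k$ increases $Q_v$ by at most
$$D_v(k)=\ell_ka_v+\tfrac12\ell_k^2+h_v\big(\ell_k-a_v\mathbf 1\{v\in V_k\}\big)-b_v\ell_k.$$
Since $a_r=0$ and $h_vy_v=1$ for $v\ne r$, we have $\sum_k\mu_kD_v(k)=0$ for every $v$. Moreover,
$$\frac1{\ell_k}\sum_v\omega_vD_v(k)=\sum_v\omega_v(a_v+h_v-b_v)-I_k.$$
The left side has mean zero under the probabilities $\mu_k\ell_k$. A tour of largest index minimizes it, and so satisfies
$$\sum_v\omega_vD_v(k)\le0.\tag{4}$$
With fixed weights, (4) gives $\sum_vw_vQ_v\le0$ at every $t_i$. Tour lengths are bounded, so the first claim follows.

The second claim follows by applying (4) to the growth of $\sum_v(Q_v^+)^2$. See Appendix C. ∎

Lemmas 3 and 4 together show that any periodic walk is matched by a rooted policy with average ages at most $9A_v$.

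### C. The Approximation Factor

**Theorem 1.** For linear penalties and either objective, given an $\alpha$-oracle, one can construct in polynomial time a deterministic index policy with
$$J\le(1+\epsilon)(8\alpha+1)J^*.$$
The factor is $17+\epsilon$ on undirected graphs and an absolute constant on directed graphs.

*Proof:* The measure of Lemma 3 satisfies $w_v(\alpha/y_v+M/2)\le(8\alpha+1)w_vA_v$ for all $v$. By Lemma 1, $R(\alpha)\le(8\alpha+1)J^*$.

The measure computed in Lemma 2 satisfies $w_vb_v\le u_v$. Run the index policy for this measure, with fixed weights for the sum and debt weights for the maximum. By Lemma 4, $J\le\Phi(u)\le(1+\epsilon)R(\alpha)$. The last statement follows from Sec. III-B after rescaling $\epsilon$. ∎

In the slotted model of [2], a gap of length $\gamma$ contributes $\gamma(\gamma+1)/2$. This adds $1/2$ to every average age, so Theorem 1 holds there with the same factor. The quadratic objective of [3] is the maximum of $2w_vA_v$ and is covered as well.

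## V. Penalties of Polynomial Growth

### A. Cutting Long Tours

The proof of Lemma 3 does not extend directly. If $f_r$ is bounded, a good trajectory may leave the root for a very long time while it serves other sites. Problem (2) would charge every site for the full length of that tour. We therefore cut tours until their lengths are justified by the distances they reach.

**Lemma 5.** For penalties of order $p$ and every periodic walk, there are a root and a tour measure such that, for all $v$ and $\beta\ge1$,
$$f_v(\beta/y_v)+\tfrac12q_v\le7(p+1)(12\beta)^pC_v.$$

*Proof:* Let $G_v$ be the length of the $v$-gap that contains a uniformly random time, and let $F_v=\mathbb E[f_v(G_v)]$. By (1), $F_v\le(p+1)C_v$. Let $m_v$ be the smallest $v$-gap length with $\Pr[G_v>m_v]\le1/4$. Then $\Pr[G_v\ge m_v]>1/4$, so
$$f_v(m_v)\le4F_v.\tag{5}$$
Choose $r$ to minimize $m_r$, and write $\delta_v=d(r,v)+d(v,r)$.

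**Step 1: The root alternates with every site.** Fix $v\ne r$. Call a time $t$ *good* if it is not a visit time and its $r$-gap and $v$-gap both have length at most $m_v$. Good times fill at least half of each period.

Around a good time, the walk leads from the previous visit to $r$ to the next visit to $v$. It also leads from the previous visit to $v$ to the next visit to $r$. The two durations add up to the sum of the two gap lengths, so
$$\delta_v\le2m_v.\tag{6}$$
This also holds for $v=r$.

The first visit to $v$ after a good time $t$ lies in an $r$-gap that starts in $[t-m_v,t+m_v]$. Let $N_v$ be the number of $r$-gaps per period that contain a visit to $v$. Then $2m_vN_v\ge P/2$, that is,
$$N_v\ge P/(4m_v).\tag{7}$$

**Step 2: Construction of the tours.** To a visit $i$ at time $t_i$ to a site $x_i\ne r$, attach the interval
$$H_i=[\,t_i-d(r,x_i),\ t_i+d(x_i,r)\,].$$
If $t_i$ lies in a $v$-gap $[s,s']$, then $d(r,x_i)\le d(r,v)+t_i-s$ and $d(x_i,r)\le s'-t_i+d(v,r)$. Hence
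$$H_i\subseteq[\,s-d(r,v),\ s'+d(v,r)\,].\tag{8}$$
In particular, $H_i$ lies within its own $r$-gap.

In each $r$-gap, make a Vitali selection as follows. Process the visits in decreasing order of $|H_i|$. If the interior of $H_i$ meets no interval selected so far, select $i$ and assign it to itself. Otherwise, assign $i$ to a selected visit whose interval it meets. Make the same choices in every period. The selected intervals have disjoint interiors.

For a selected visit $i$, let $j$ and $j'$ be the first and last visits assigned to it. Form the tour that takes a shortest path from $r$ to $x_j$, follows the walk from $t_j$ to $t_{j'}$, and returns by a shortest path. Its length $\ell_i$ is the distance from the left end of $H_j$ to the right end of $H_{j'}$. Both intervals meet $H_i$ and are no longer than it, so
$$\ell_i\le3|H_i|.$$

The tours formed in one period thus have total length at most $3P$. Give each of them rate $1/(3P)$. Use the remaining time for a shortest tour, whose length is at most $m_r$.

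Every $r$-gap containing $v$ yields a tour containing $v$. By (7),
$$1/y_v\le12m_v.\tag{9}$$

**Step 3: The cost of long tours.** Fix any $v$, and group the selected visits by the half-open $v$-gap that contains them. By (8), the selected intervals belonging to a gap of length $\gamma$ have total length at most $\gamma+\delta_v$. Their tours therefore have total length at most $3(\gamma+\delta_v)$.

If $\gamma\ge\delta_v$, these tours contribute at most $6\gamma f_v(6\gamma)\le6^{p+1}\gamma f_v(\gamma)$ to $\sum_i\ell_if_v(\ell_i)$. All such gaps together contribute at most $6^{p+1}PF_v$.

If $\gamma<\delta_v$, each of these tours has length at most $12m_v$ by (6). All such gaps together contribute at most $3Pf_v(12m_v)$.

Adding the shortest tour and using (5), we obtain
$$q_v\le2\cdot6^pF_v+f_v(12m_v)+f_v(m_v)\le6\cdot12^pF_v.$$
By (5) and (9), $f_v(\beta/y_v)\le4(12\beta)^pF_v$. The lemma follows. ∎

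### B. Running Tours at Random

Given a tour measure, the *random-tour policy* runs independent tours from $r$, each drawn with probability proportional to $\mu_k$.

**Lemma 6.** For penalties of order $p$, the random-tour policy satisfies
$$\limsup_{T\to\infty}\mathbb E[C_v(T)]\le(2p+3)^p\big[(p+1)f_v(1/y_v)+2q_v\big].$$

*Proof:* A large age requires either one long tour or many stretches of short tours that all miss $v$. See Appendix D. ∎

### C. The Approximation Factor

**Theorem 2.** For penalties of order $p$ and either objective, given an $\alpha$-oracle, one can construct in polynomial time a random-tour policy with
$$J\le(1+\epsilon)K_p\,\alpha^pJ^*,\qquad K_p=14(p+1)^2(48p+72)^p.$$

*Proof:* By Lemmas 1 and 5, $R(\alpha)\le7(p+1)(12\alpha)^pJ^*$. For the measure computed in Lemma 2, the bound of Lemma 6 is at most $(p+1)2^{p+1}(2p+3)^pu_v$. Apply $\Phi$ and use $\Phi(u)\le(1+\epsilon)R(\alpha)$. ∎

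### D. Limits of Approximation

Exponential dependence on $p$ is unavoidable, and so is some restriction on growth.

**Theorem 3.** There is an absolute constant $c>1$ such that, for each fixed $p\ge1$, approximating $J^*$ within $c^p$ is NP-hard. This holds for either objective, on undirected graphs, with $f_v(t)=t^p$ for all $v$. For step penalties, approximating $J^*$ within any finite factor is NP-hard.

*Proof:* See Appendix E. ∎

## VI. Applications

### A. Attacks of Random Duration

In the model of [4], an attack at $v$ lasts a random time $X_v$ and causes a loss $c_v$ if it finishes before the next visit. Attacks begun at unit rate during a gap of length $\gamma$ cause expected loss $c_v\int_0^\gamma\Pr[X_v\le t]\,dt$. This is our model with $f_v(t)=c_v\Pr[X_v\le t]$. A random attacker gives a weighted sum of the site costs. A strategic attacker, who chooses the site, gives their maximum.

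Theorem 2 therefore yields a constant factor against both attackers whenever the duration distributions have order $p$. Examples are exponential distributions, uniform distributions on $[0,b]$, and gamma or Weibull distributions with shape at most $p$. For these, it suffices to use a rational-valued penalty of order $p$ that is within a constant factor of $f_v$. Deterministic durations give step penalties and fall under Theorem 3.

### B. Tracking Two-State Markov Sources

Let the sites carry independent stationary continuous-time Markov chains on $\{0,1\}$. The chain at $v$ has mean $\sigma_v$, and its two transition rates add up to $\lambda_v$. The agent observes all states at time $0$, and afterwards observes a state only on a visit. The cost of $v$ is $w_v$ times the time-average mean-square error in estimating its state. Policies may adapt to the observations, so this is a partially observed restless bandit with travel times.

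**Corollary 1.** For either objective, one can construct in polynomial time a policy that ignores the observations and is within a factor $4(1+\epsilon)K_1\alpha$ of the optimal adaptive policy.

*Proof:* Drop the index $v$. If state $s$ was observed $t$ time units ago, the posterior mean is $\xi=\sigma+(s-\sigma)e^{-\lambda t}$ and the error is $\xi(1-\xi)$. For $s=0$, we have $\xi=\sigma(1-e^{-\lambda t})$ and $1-\xi\ge1-\sigma$. For $s=1$, we have $1-\xi=(1-\sigma)(1-e^{-\lambda t})$ and $\xi\ge\sigma$. In both cases,
$$w\,\xi(1-\xi)\ge\tfrac12f(t),\qquad f(t)=w\sigma(1-\sigma)\min\{\lambda t,1\}.$$
Every adaptive policy thus costs at least $J^*/2$, where $J^*$ refers to the order-one penalties $f$.

If the route is independent of the chains, the last observed state has the stationary law. The expected weighted error is then $w\sigma(1-\sigma)(1-e^{-2\lambda t})\le2f(t)$. Apply Theorem 2 with $p=1$. ∎

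## VII. Conclusion

We have shown that average-age patrolling by one agent admits constant-factor approximation on arbitrary graphs. The factor is $17+\epsilon$ for linear penalties on undirected graphs, and it remains constant for directed travel times and for all penalties of a fixed order. In each case it suffices to run tours from one root at rates computed by orienteering. Our results do not cover several agents or the maximization of detection probability, and we have not determined the best constants.

## Appendix A: Proof of Lemma 1

Periodic walks are policies, so only one inequality needs proof. Fix a policy and a horizon $T$. Let $\tau$ be the fixed closed walk of length $\Lambda$, and let $x_0$ be its starting site.

From each trajectory, form a closed *segment* as follows. Go from $x_0$ to the first site of the trajectory by a shortest path. Follow the trajectory until its first visit at or after time $T$. Return to $x_0$ by a shortest path, and run $\tau$. When segments are concatenated, each one begins with all ages at most $\Lambda$.

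Let $B$ be $4\Lambda$ plus the largest edge length. Fix $v$, and write $X=TC_v(T)$. Let $s_1$ be the smaller of $T$ and the first positive visit time of $v$, and let $s_2=a_v(T)$.

Within the copy of $[0,T]$, the age in the segment is at most $t+B$ before $s_1$ and equals $a_v(t)$ afterwards. The rest of the segment lasts at most $B$, with ages at most $s_2+B$. The penalty of $v$ over the segment is therefore at most
$$X+Bf_v(s_1+B)+Bf_v(s_2+B).$$
For $s\in\{s_1,s_2\}$, (1) gives $X\ge sf_v(s)/(p+1)$. If $s\ge B$, it follows that $f_v(s+B)\le2^p(p+1)X/s$. Treating large and bounded $s$ separately, we find that for each $\eta>0$ the penalty is at most $(1+\eta)X+c_\eta$. The constant $c_\eta$ does not depend on $T$ or the trajectory.

There are finitely many possible segments, each of length at least $T$. Concatenate them in rational proportions close to their probabilities. This gives a periodic walk with
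$$C_v\le(1+\eta)\mathbb E[C_v(T)]+c_\eta/T+\eta\quad\text{for all }v.$$
Apply $\Phi$, let $T\to\infty$, and then let $\eta\to0$. ∎

## Appendix B: Proof of Lemma 2

We try every root. Let $0<\epsilon<1/2$ and $\alpha'=(1+\epsilon)\alpha$. We lose a factor $(1+\epsilon)^{O(p)}$, which is removed by rescaling $\epsilon$. We may assume $\Phi(f(1))>0$, where $f(1)=(f_v(1))_v$, since otherwise all penalties vanish.

Say that a tour measure *realizes* a pair of vectors $(\bar y,\bar q)$ if $y_v\ge\bar y_v$ and $q_v\le\bar q_v$ for all $v$.

**Step 1: A linear system.** Let $\Theta$ consist of the powers of $1+\epsilon$ from $1$ up to the first that exceeds $\alpha'\Lambda^{p+1}/\epsilon$. For a number $\zeta$, let $\mathcal L_\zeta$ be the following system in the variables $z\ge0$, $\bar y$, $\bar q$, and $u$:
$$\sum_{\theta\in\Theta}z_{v\theta}=1,\qquad\sum_{\theta\in\Theta}\frac{z_{v\theta}}\theta\le\bar y_v\qquad(v\ne r),$$
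$$u_v=\sum_{\theta\in\Theta}z_{v\theta}f_v(\theta)+\tfrac12\bar q_v,\qquad\Phi(u)\le\zeta.$$
The sum in $u_r$ is omitted. This is a linear system of polynomial size.

Suppose that a measure realizes $(\bar y,\bar q)$ for some solution. The weights $z_{v\theta}$ put mass at most $1/2$ on $\theta<1/(2y_v)$. Hence
$$\sum_\theta z_{v\theta}f_v(\theta)\ge\tfrac12f_v\big(1/(2y_v)\big)\ge2^{-p-1}f_v(1/y_v).$$
For linear penalties, Jensen's inequality gives $\sum_\theta z_{v\theta}\theta\ge1/y_v$. Thus $u$ satisfies the inequalities of the lemma.

Conversely, take any measure in (2). Scale it by $1-\eta$, where $\eta=\epsilon/\Lambda^p$, and add the tour of length $\Lambda$ through all sites at rate $\eta/\Lambda$. The new rates satisfy
$$1\ge y_v'\ge\max\{(1-\epsilon)y_v,\ \epsilon/\Lambda^{p+1}\}.$$
Also $q_v'\le q_v+\epsilon f_v(1)\le(1+\epsilon)q_v$.

Round $\alpha'/y'_v$ up to some $\theta_v\in\Theta$. Set $z_{v\theta_v}=1$, $\bar y_v=1/\theta_v$, and $\bar q_v=q_v'$. This shows that, for some root and some $\zeta\le(1+\epsilon)^{O(p)}R(\alpha)$, the system $\mathcal L_\zeta$ has a solution for which $(\alpha'\bar y,\bar q)$ is realized.

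**Step 2: Approximate separation.** Given vectors $\pi,\kappa\ge0$ and a real number $\nu$, define
$$\psi(\ell)=\ell\Big(\nu+\sum_v\kappa_vf_v(\ell)\Big).$$
We show how to find a tour with $\pi(V_k)>\psi(\ell_k)$, or else certify that $\pi(V_k)\le\alpha'\psi(\ell_k)$ for all tours.

First test a shortest tour, of length $g$. If it is not violated, then $\psi$ is nonnegative and nondecreasing on $[g,\infty)$.

Next consider the targets $s=(1+\epsilon)^i\pi_v$, where $\pi_v>0$, $0\le i\le\log_{1+\epsilon}n$, and $s$ is at most the total prize. The oracle's prize is below $s/\alpha$ at budget $0$ and at least $s/\alpha$ at budget $\Lambda$. By bisection, find an integer $B_s$ such that its prize is below $s/\alpha$ at budget $B_s-1$ and at least $s/\alpha$ at budget $B_s$. Test the tour $k_s$ returned at budget $B_s$.

Suppose that no tested tour is violated. Any tour $k$ with positive prize satisfies $s\le\pi(V_k)<(1+\epsilon)s$ for some target $s$. The oracle's guarantee implies $\ell_k\ge B_s\ge\ell_{k_s}$. Therefore
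$$\pi(V_k)\le\alpha'\pi(V_{k_s})\le\alpha'\psi(\ell_{k_s})\le\alpha'\psi(\ell_k).$$
Tours with zero prize satisfy the inequality as well. All tested tours have length at most $\Lambda$ and, after shortcutting, polynomial descriptions.

**Step 3: The ellipsoid method.** Suppose that $\mathcal L_\zeta$ is feasible, and let $\mathcal K$ be a finite set of tours. By Farkas' lemma, no solution of $\mathcal L_\zeta$ is realized by a measure supported on $\mathcal K$ if and only if there are $\pi,\kappa\ge0$ and $\nu$ such that

- (a) $\pi\cdot\bar y-\kappa\cdot\bar q\ge\nu+1$ for all solutions of $\mathcal L_\zeta$;
- (b) $\pi(V_k)\le\psi(\ell_k)$ for all $k\in\mathcal K$.

By linear programming duality, (a) is a linear system of polynomial size with auxiliary variables. Run the ellipsoid method [11] on (a) and (b), generating the constraints in (b) by Step 2. It ends in one of two ways.

It may generate polynomially many tours for which (a) and (b) are infeasible. Solving the linear program restricted to these tours then gives a solution of $\mathcal L_\zeta$ and a measure that realizes it. We call this *success*.

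Otherwise, it finds a point satisfying (a) with $\pi(V_k)\le\alpha'\psi(\ell_k)$ for all tours. If a measure realized $(\alpha'\bar y,\bar q)$ for a solution of $\mathcal L_\zeta$, we would have
$$\alpha'\,\pi\cdot\bar y\le\sum_k\mu_k\pi(V_k)\le\alpha'(\nu+\kappa\cdot\bar q),$$
contradicting (a). So no such solution exists.

Try $\zeta=(1+\epsilon)^i\Phi(f(1))/2$ for $i=0,1,\dots$, over all roots, and stop at the first success. By Step 1, this occurs with $\zeta\le(1+\epsilon)^{O(p)}R(\alpha)$. Since
$$\tfrac12\Phi(f(1))\le R(\alpha)\le2(\alpha\Lambda)^p\Phi(f(1)),$$
only polynomially many values are tried. ∎

## Appendix C: Proof of the Second Claim of Lemma 4

The constants $c_1,c_2,c_3$ below depend on $n$ and $\mu$ but not on time. After tour $k$, the new value of $(Q_v^+)^2$ is at most $(Q_v^++D_v(k))^2$. By (4), $\|Q^+\|_2^2$ increases by at most
$$\sum_vD_v(k)^2\le c_1\Big(1+\sum_va_v^2\Big).$$

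Let $Z_i=\sum_v\int_0^{t_i}a_v(t)\,dt$. For $j\le i$, we have $a_v(t_j)^2\le2Z_i$. No visit occurs within the first unit of time after a tour starts, so $\sum_{j<i}\sum_va_v(t_j)\le Z_i$. At most $t_i$ tours precede time $t_i$. Hence, at time $t_i$,
$$\|Q^+\|_2^2\le c_2\big(t_i+Z_i^{3/2}\big).$$

The definition of the debts gives
$$Z_i\le t_i\sum_vb_v+\sqrt n\,\|Q^+\|_2\le c_3\big(t_i+Z_i^{3/4}\big).$$
Thus $Z_i=O(t_i)$ and $\|Q^+\|_2=O(t_i^{3/4})$. It follows that $\int_0^{t_i}a_v(t)\,dt\le b_vt_i+O(t_i^{3/4})$ for every $v$. ∎

## Appendix D: Proof of Lemma 6

The age of the root never exceeds the length of the current tour, so its cost is at most $q_r$. Fix $v\ne r$ and put $m=1/y_v$.

Let $\ell$ be the length of a random tour. Let $L$ be its size-biased version, which equals $\ell_k$ with probability $\mu_k\ell_k$, so that $\mathbb E[f_v(L)]=q_v$. Independently, draw tours until one contains $v$, and let $S$ be their total length. By Wald's identity, $\mathbb E[S]=m$.

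During the $i$-th tour of the policy, the age of $v$ is at most the length of this tour plus $S_i$. Here $S_i$ is the total length of the preceding tours, back to and including the last one containing $v$, or back to time $0$ if there is none. The variable $S_i$ is independent of the $i$-th tour and stochastically dominated by $S$. The expected penalty during any tour is therefore at most $\mathbb E[\ell]\,\mathbb E[f_v(L+S)]$.

For each $\eta>0$, the probability that more than $(1+\eta)T/\mathbb E[\ell]$ tours start by time $T$ is exponentially small in $T$. The total penalty up to $T$ is polynomially bounded. Hence
$$\limsup_{T\to\infty}\mathbb E[C_v(T)]\le\mathbb E[f_v(L+S)].\tag{10}$$

Fix $x\ge m$. By Wald's identity again, the expected number of tours longer than $x$ among those forming $S$ is
$$m\sum_{k:\,\ell_k>x}\mu_k\le\Pr[L>x].$$

We next show that, for every integer $j\ge1$,
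$$\Pr[S>2jx\text{ and no tour in }S\text{ is longer than }x]\le(m/x)^j.\tag{11}$$
Markov's inequality gives $\Pr[S>x]\le m/x$, which proves the case $j=1$. For $j>1$, stop when the partial sum first exceeds $x$. On the event in (11), this partial sum is at most $2x$, the drawing has not ended, and the remainder exceeds $2(j-1)x$. Given that the drawing has not ended, the remaining tours have the same law as the original sequence. Induction proves (11).

Take $j=p+1$, and let $Y$ satisfy $\Pr[Y>x]=\min\{1,(m/x)^{p+1}\}$. For every $x>0$, we have shown that
$$\Pr[L+S>(2p+3)x]\le2\Pr[L>x]+\Pr[Y>x].$$
Integrating over the level sets of $f_v$ and using Definition 1 gives
$$\mathbb E[f_v(L+S)]\le(2p+3)^p\big(2q_v+\mathbb E[f_v(Y)]\big).$$
Finally, $\mathbb E[f_v(Y)]\le f_v(m)\,\mathbb E[(Y/m)^p]=(p+1)f_v(m)$. Together with (10), this proves the lemma. ∎

## Appendix E: Proof of Theorem 3

We use the following consequence of [16] and the PCP theorem (see also [17]). For some $\delta\in(0,1]$, given a complete graph on $n$ sites with lengths in $\{1,2\}$, it is NP-hard to decide whether the shortest Hamiltonian cycle has length $n$ or at least $(1+\delta)n$.

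In the first case, repeating that cycle gives every site cost $n^p/(p+1)$.

In the second case, take any trajectory and any time $t\ge2n$. Order the ages as $a_{(1)}\le\dots\le a_{(n)}$. Visits are at least one unit apart, so $a_{(i)}\ge i-1$.

If $a_{(i)}<t$, a walk of length at most $a_{(i)}$ visits $i$ distinct sites. Shortcutting it and adding $n-i+1$ edges gives a Hamiltonian cycle, so
$$a_{(i)}+2(n-i+1)\ge(1+\delta)n.$$
This inequality is immediate if $a_{(i)}=t$. With $b=1+\delta/2$, the $\lfloor\delta n/4\rfloor$ largest ages are therefore at least $bn$. Consequently,
$$\sum_va_v(t)^p\ge\frac{(n-1)^{p+1}}{p+1}+\lfloor\delta n/4\rfloor\,(b^p-1)\,n^p.$$

Under either objective, the ratio between the optimal costs in the two cases is at least
$$1+\tfrac\delta2(b^p-1)-o(1)\ \ge\ b^{p\delta/2}-o(1),$$
by the weighted AM–GM inequality. We may thus take $c=b^{\delta/4}$.

For the step penalty $f_v(t)=\mathbf 1\{t>n\}$, the optimal cost is zero in the first case. In the second case it is positive for $n\ge4/\delta$. ∎

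## References

[1] P. Whittle, "Restless bandits: Activity allocation in a changing world," *J. Appl. Probab.*, vol. 25A, 1988.

[2] V. Tripathi, R. Talak, and E. Modiano, "Age optimal information gathering and dissemination on graphs," arXiv:1901.02178, 2019.

[3] D. Kempe and M. Klein, "A class of weighted TSPs with applications," arXiv:1808.00621, 2018.

[4] K. Y. Lin, M. P. Atkinson, T. H. Chung, and K. D. Glazebrook, "A graph patrol problem with random attack times," *Oper. Res.*, vol. 61, no. 3, pp. 694–710, 2013.

[5] J. Le Ny, M. Dahleh, and E. Feron, "Multi-UAV dynamic routing with partial observations using restless bandit allocation indices," *Proc. American Control Conf.*, 2008.

[6] S. Alamdari, E. Fata, and S. L. Smith, "Persistent monitoring in discrete environments: Minimizing the maximum weighted latency between observations," *Int. J. Robot. Res.*, vol. 33, 2014.

[7] L. Gąsieniec, T. Jurdziński, R. Klasing, C. Levcopoulos, A. Lingas, J. Min, and T. Radzik, "Perpetual maintenance of machines with different urgency requirements," arXiv:2202.01567, 2022.

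[8] A. Bar-Noy, R. Bhatia, J. Naor, and B. Schieber, "Minimizing service and operation costs of periodic scheduling," *Math. Oper. Res.*, vol. 27, 2002.

[9] D. Blackwell, "An analog of the minimax theorem for vector payoffs," *Pacific J. Math.*, vol. 6, 1956.

[10] V. Tripathi and E. Modiano, "Age debt: A general framework for minimizing age of information," *Proc. IEEE INFOCOM Workshops*, 2021.

[11] M. Grötschel, L. Lovász, and A. Schrijver, *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[12] R. Carr and S. Vempala, "Randomized metarounding," *Random Struct. Algorithms*, vol. 20, 2002.

[13] D. Chakrabarty and C. Swamy, "Facility location with client latencies: LP-based techniques for minimum-latency problems," *Math. Oper. Res.*, vol. 41, 2016.

[14] C. Chekuri, N. Korula, and M. Pál, "Improved algorithms for orienteering and related problems," *ACM Trans. Algorithms*, vol. 8, 2012.

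[15] J. Zhao and M. Xiao, "Directed $k$-tour, $k$-stroll, and orienteering: Constant-factor approximations and the effect of time windows," arXiv:2612.20885, 2026.

[16] C. H. Papadimitriou and M. Yannakakis, "The traveling salesman problem with distances one and two," *Math. Oper. Res.*, vol. 18, 1993.

[17] D. Karger, R. Motwani, and G. D. S. Ramkumar, "On approximating the longest path in a graph," *Algorithmica*, vol. 18, 1997.
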